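\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PH}{\mathcal{P}_{\mathcal{H}}(\mathcal{X})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Optimal Redundancy and Distortion in Almost Lossless\\ Universal Source Coding on Countably Infinite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silva and Piantanida showed that the finite-entropy memoryless sources on a countably infinite alphabet can be coded universally if a vanishing Hamming distortion is tolerated. Their codes spend $\omega(\log n)$ bits of redundancy on a block of length $n$. We show that one bit per block suffices if the deterministic sources are exempted from the distortion requirement. If they are not exempted, a redundancy that grows arbitrarily slowly is necessary and sufficient. Our scheme depends only on the redundancy budget, and it also attains the optimal distortion to first order. With a budget of $o(\log n)$ bits, it makes asymptotically at most $(k-1)/2$ expected symbol errors on a source with $k\ge2$ atoms, which is optimal for almost every such source. On every envelope family with polynomial or faster decay, and for every diverging budget, its worst-case number of errors is the part of the lossless minimax redundancy that exceeds the budget, divided by $\log n$. No code does better. Finally, we show that this law fails for heavier tails, and we determine the first-order trade-off for every summable envelope when the budget is imposed on the family itself.
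\end{abstract}

\begin{IEEEkeywords}
Universal source coding, countably infinite alphabets, weak source coding, envelope families, information radius, redundancy--distortion trade-off.
\end{IEEEkeywords}

\section{Introduction}

A lossless code for an unknown source must pay for learning the source \cite{davisson,cs}. For memoryless sources on $k$ letters, the price is about $\frac{k-1}{2}\log n$ bits on a block of length $n$ \cite{kt,rissanen}. On a countably infinite alphabet the price is infinite, and the finite-entropy sources do not even have a weakly universal code \cite{kieffer,gyorfi}. One response is to restrict the family. Boucheron, Garivier and Gassiat \cite{bgg} introduced the envelope families, whose minimax redundancy and adaptive coding have since been studied in detail \cite{bontemps,bbg,ajos,bhbg}. Hosseini and Santhanam \cite{hs} characterized the families with vanishing per-letter redundancy.

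Silva and Piantanida \cite{sp} kept the whole family and relaxed the fidelity criterion, in the spirit of Han \cite{han}. Their main theorem says that the worst-case per-letter redundancy and, source by source, the Hamming distortion can be made to vanish together. The proof merges all letters beyond a growing threshold and codes the result losslessly. For envelope families, they also compared the redundancy of this scheme with that of lossless coding. They did not determine how small the redundancy can be, or the least distortion that a given redundancy allows. These are the questions of this paper.

Several related works allow errors. For a known source, Kostina, Polyanskiy and Verd\'u \cite{kpv} determined the length saved by a positive block error probability. For parametric families, Beirami and Fekri \cite{bf} showed that a block error probability that vanishes fast enough does not remove the cost of universality. Universal coding at a fixed positive distortion, where the benchmark is the rate-distortion function, is treated in \cite{sp2} for envelope families and in \cite{mw} for finite alphabets. To our knowledge, \cite{sp} remains the best result for the problem considered here.

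\subsection{Contributions}

Our starting point is that a well-chosen symbol error shortens the description of a block by about $\log n$ bits. These bits can pay for the description of the source.

Theorem~\ref{th:main} turns this into a single scheme for each redundancy budget $b_n\ge1$. The budget is met exactly, for every finite-entropy source and every $n$, and the distortion is bounded with explicit leading terms. Theorem~\ref{th:conv} gives the matching converses for arbitrary codes. For an envelope family with polynomial or faster decay, the two theorems give the first-order law
\begin{equation}\label{eq:law}
\text{redundancy}+(\text{number of errors})\cdot\log n\ \approx\ \text{lossless minimax redundancy}.
\end{equation}

It is natural to expect (\ref{eq:law}) for every summable envelope. This is false. Theorem~\ref{th:env} gives the correct formula, with no assumption on the decay, when the budget is imposed only on the envelope family. Proposition~\ref{pr:ex} shows that imposing the budget on all sources can then multiply the optimal distortion by a factor of order $\log n$.

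The proofs use several known ideas: random covering as in the Stein--Lov\'asz bound \cite{stein,lovasz}, Poisson sampling for envelope families \cite{ajos,bhbg}, polynomial bias correction of the empirical entropy \cite{paninski,wy,jvhw}, and Fano-type converses \cite{hv}. We prove the versions that we need.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} sets up the problem. Section~\ref{sec:univ} presents the universal scheme and its optimality, and Section~\ref{sec:env} treats general summable envelopes. Section~\ref{sec:sum} summarizes the work. The main proofs are in Section~\ref{sec:proofs}, and four supporting lemmas are proved in the Appendix.

\subsection{Basic Notation}

The alphabet is $\X=\{1,2,\dots\}$, and $\PH$ is the set of distributions on $\X$ with finite entropy $H(\mu)$. We write $\log$ for the base-2 logarithm, $D(\cdot\|\cdot)$ for the divergence in bits, and $t_+=\max\{t,0\}$. The random block $X=(X_1,\dots,X_n)$ has law $\mu^n$, and $\lambda_a=n\mu(a)$.

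For $x\in\X^n$, $N_a=N_a(x)$ is the number of occurrences of the letter $a$, $K(x)$ is the number of distinct letters, and $T(x)$ is the type class of $x$, that is, the set of its permutations. The most frequent letter (the smallest one in case of a tie) is $a^*$, and its count is $N^*$. Implied constants may depend on the source or family under discussion, but bounds for a family are uniform over its members.

\section{Preliminaries}\label{sec:pre}

A \emph{code} $\xi$ of length $n$ consists of an encoder, which maps $\X^n$ into a prefix-free set of nonempty binary words, and a decoder, which maps these words to $\X^n$. Both are deterministic. Let $L(x)$ be the length of the word assigned to $x$, and let $\hat x$ be the reproduction. A \emph{scheme} is a sequence $(\xi_n)_n$ with one code for each length. Put
\[
\Red(\xi,\mu)=\E L(X)-nH(\mu),\qquad
\Err(\xi,\mu)=\E\,\big|\{i:\hat X_i\ne X_i\}\big| ,
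\]
the first quantity being defined for $\mu\in\PH$. The redundancy and the distortion of \cite{sp} are $\Red/n$ and $\Err/n$. The result that we improve is the following.

\begin{theorem}[Silva and Piantanida {\cite[Th.~4]{sp}}]\label{th:sp}
There is a scheme with $\sup_{\mu\in\PH}\Red(\xi_n,\mu)=o(n)$ and with $\Err(\xi_n,\mu)=o(n)$ for every $\mu\in\PH$.
\end{theorem}

The scheme of \cite{sp} quantizes each letter into $k_n\to\infty$ cells and spends about $\frac12k_n\log n$ bits of redundancy. Any letter-by-letter quantizer that proves Theorem~\ref{th:sp} is eventually lossless on $\{1,\dots,k\}^n$, for each $k$. Its worst-case redundancy is therefore $\omega(\log n)$, by the lossless lower bound that we recall next.

\begin{theorem}[Rissanen \cite{rissanen}; see also {\cite[Ch.~7]{cs}}]\label{th:ris}
Fix a set of $k\ge2$ letters, and let $Q_n$ be any sub-probabilities on $\X^n$. For Lebesgue-almost every $\mu$ on this set, $\limsup_n D(\mu^n\|Q_n)/\log n\ge(k-1)/2$.
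\end{theorem}

\subsection{Information Radius and Envelope Families}

The information radius $R^+(\Lambda^n)=\inf_Q\sup_{\mu\in\Lambda}D(\mu^n\|Q)$ of a family $\Lambda$ is its lossless minimax redundancy, up to one bit. The family is \emph{tight} if $\sup_{\mu\in\Lambda}\mu(\{a>k\})\to0$ as $k\to\infty$.

\begin{definition}
An \emph{envelope} is a non-increasing function $f:\X\to(0,1]$ with $1<\sum_af(a)<\infty$. Its family is $\Lambda_f=\{\mu:\mu(a)\le f(a)\text{ for all }a\}$. We write $R_n(f)=R^+(\Lambda_f^n)$. The envelope is \emph{regular} if there are $\gamma>1$ and $\kappa\ge1$ such that
\[
f(a')\le\kappa\,(a/a')^{\gamma}f(a)\qquad\text{whenever }a'\ge a .
\]
\end{definition}

Every summable function with infinite support, whose family has more than one member, can be brought to this form by truncating it at $1$, discarding its zeros and relabeling the letters. Power laws $ca^{-\alpha}$ with $\alpha>1$ are regular, as are exponential and stretched exponential envelopes. Every $\Lambda_f$ is tight, and $\Lambda_f\subset\PH$ if $f$ is regular.

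\section{Universal Almost Lossless Coding with Optimal Redundancy and Distortion}\label{sec:univ}

\begin{theorem}[Achievability]\label{th:main}
For every sequence $b_n\ge1$ there is a scheme, depending only on $(b_n)_n$, with the following properties.
\begin{itemize}
\item[i)] $\Red(\xi_n,\mu)\le b_n$ for every $n$ and every $\mu\in\PH$.
\item[ii)] $\Err(\xi_n,\mu)=o(n)$ for every distribution $\mu$ that is not a point mass. If $b_n\to\infty$, this holds for every $\mu$, and uniformly on every tight family.
\item[iii)] If $\mu$ has exactly $k$ atoms, $2\le k<\infty$, then
\[
\Err(\xi_n,\mu)\le\Big(\frac{k-1}{2}-\frac{b_n}{\log n}\Big)_++o(1).
\]
\item[iv)] If $b_n\to\infty$, then for every regular envelope $f$,
\[
\sup_{\mu\in\Lambda_f}\Err(\xi_n,\mu)\le\frac{(R_n(f)-b_n)_++o(R_n(f))}{\log n}.
\]
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:pmain}. Each assertion has a converse.

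\begin{theorem}[Optimality]\label{th:conv}
Let $(\xi_n)_n$ be any scheme, and let $b_n\ge1$.
\begin{itemize}
\item[i)] $\sup_{\PH}\Red(\xi_n,\cdot)\ge1$. If $\Err(\xi_n,\mu)=o(n)$ for every point mass $\mu$, then $\sup_{\PH}\Red(\xi_n,\cdot)\to\infty$.
\item[ii)] If $\Red(\xi_n,\cdot)\le b_n$ on $\PH$ and $\sup_{\Lambda}\Err(\xi_n,\cdot)=o(n)$, then $\Lambda$ is tight.
\item[iii)] Suppose that $\Red(\xi_n,\mu)\le b_n$ for all $\mu$ on a given set of $k\ge2$ letters, and that $b_n/\log n\to r<\infty$. Then $\limsup_n\Err(\xi_n,\mu)\ge\frac{k-1}2-r$ for almost every such $\mu$.
\item[iv)] If $f$ is regular and $\Red(\xi_n,\cdot)\le b_n$ on $\Lambda_f$, then
\[
\sup_{\mu\in\Lambda_f}\Err(\xi_n,\mu)\ge\frac{(R_n(f)-b_n)_+-o(R_n(f))}{\log n}.
\]
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:pconv}. We comment on the two results.
\begin{enumerate}
\item With $b_n=1$, the expected length is at most $nH(\mu)+1$ for all $\mu\in\PH$. This is the guarantee of a Huffman code that knows $\mu$. Point masses are the only obstruction to keeping it with vanishing distortion.
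\item A lossless code pays $\frac12\log n$ bits for each unknown parameter. By part iii), it is possible to pay half a symbol error instead. The number of errors then stays bounded as $n$ grows.
\item The converse iv) applies to codes that know $f$ and meet the budget only on $\Lambda_f$. Thus, for regular envelopes, neither adapting to $f$ nor meeting the budget on all of $\PH$ costs anything to first order.
\item For $f(a)=\min\{1,ca^{-\alpha}\}$, $R_n(f)$ has order $n^{1/\alpha}$ \cite{bgg,ajos}. For any diverging budget $b_n=o(n^{1/\alpha})$, the optimal distortion therefore has order $n^{1/\alpha-1}/\log n$. With $b_n=\log^2n$, for instance, the tail quantizer of \cite{sp} can afford $O(\log n)$ cells, and its worst-case distortion has order $(\log n)^{1-\alpha}$.
\item For $f(a)=\min\{1,ce^{-\alpha a}\}$, $R_n(f)\sim\log^2n/(4\alpha\log e)$ \cite{bontemps}. For any diverging budget $b_n=o(\log^2n)$, the optimal number of errors is asymptotic to $(\ln n)/(4\alpha)$.
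\end{enumerate}

\section{The Trade-off for Summable Envelope Families}\label{sec:env}

We now drop regularity and impose the budget only on the family, as in \cite[Th.~5]{sp}. Let
\[
\Err_n^*(f,b)=\inf\Big\{\sup_{\Lambda_f}\Err(\xi,\cdot):\ \xi\text{ has length }n,\ \Red(\xi,\cdot)\le b\text{ on }\Lambda_f\cap\PH\Big\}.
\]
Let $R_n(f,k)$ be the information radius of the members of $\Lambda_f$ supported on $\{1,\dots,k\}$, or zero if there are none. Thus $R_n(f,\infty)=R_n(f)$. Put
\[
\ell_k=\log\max\{n,1/f(k)\},\qquad
\Delta_n(b)=\sup_{1\le k<\infty}\frac{(R_n(f,k)-b)_+}{\ell_k}.
\]

\begin{theorem}[Every summable envelope]\label{th:env}
For every envelope $f$ and every sequence $b_n\to\infty$,
\[
\Err_n^*(f,b_n)=\Delta_n(b_n)+o(\Delta_n(0)).
\]
\end{theorem}

The proof is given in Section~\ref{sec:penv}. The quantity $\ell_k$ is the number of bits saved by one error. It exceeds $\log n$ when the error removes a letter of probability below $1/n$. The next example shows that this matters, and that regularity cannot be removed from part iv) of either Theorem~\ref{th:main} or Theorem~\ref{th:conv}.

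\begin{proposition}\label{pr:ex}
Let $f(a)=\min\{1,1/(a\ln^2(a+1))\}$. Then $R_n(f)$ has order $n/\log n$, and the following hold.
\begin{itemize}
\item[i)] If $b_n\to\infty$ and $b_n/R_n(f)\to r\in[0,1]$, then
\[
\Err_n^*(f,b_n)=\Big(\frac{(1-r)^2}{4}+o(1)\Big)\frac{R_n(f)}{\log n}.
\]
\item[ii)] Every scheme with $\sup_{\PH}\Red(\xi_n,\cdot)=o(n)$ has $\sup_{\Lambda_f}\Err(\xi_n,\cdot)=\Omega(n/\log n)$. The scheme of Theorem~\ref{th:main} attains this order whenever $b_n\to\infty$.
\end{itemize}
\end{proposition}

The proof is given in Section~\ref{sec:pex}.

\section{Summary and Concluding Remarks}\label{sec:sum}

Almost lossless universal coding requires only a redundancy that diverges, however slowly, and only one bit if point masses are set aside. One scheme per budget attains the first-order optimal distortion for almost every finitely supported source and for all regular envelope families at once. For the other summable envelopes, the optimum is given by Theorem~\ref{th:env} when the budget is imposed on the family.

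Two questions remain. We have not determined the optimal distortion for a general non-regular envelope when the budget is imposed on all of $\PH$; Proposition~\ref{pr:ex} shows that it can differ in order from $\Err_n^*$. Also, our codes rely on random covering, and we make no claim about their computational cost.

\section{Proofs of the Main Results}\label{sec:proofs}

We use two standard prefix codes. The Elias code describes an integer $j\ge1$ with at most $2\log j+1$ bits. The Shannon code of a sub-probability $q$ describes $j$ with at most $\log(1/q(j))+1$ bits.

\subsection{Estimates for Envelope Families}

Let $P_\lambda$ be the Poisson law with mean $\lambda$, and let $C(A)=\min_q\sup_{0\le\lambda\le A}D(P_\lambda\|q)$. By the redundancy--capacity theorem \cite{haussler}, the minimum is attained, and $C(A)$ is the capacity of the channel $\lambda\mapsto P_\lambda$ on $[0,A]$. For an envelope $f$, put
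\[
c_n(k)=\sum_{a\le k}C(nf(a)),\qquad u=\min\{a:f(a)\le1/n\}.
\]
Let $\psi(\lambda)=\lambda\log(1+1/\lambda)$. This function is increasing, and $\min\{\lambda,1\}\le\psi(\lambda)\le\log e$. The next two lemmas are variants of the Poisson estimates of \cite{ajos,bhbg}. They are proved in the Appendix.

\begin{lemma}\label{le:poi}
a) We have $C(sA)\le sC(A)$ for $s\ge1$, and $C(1)\min\{A,1\}\le C(A)\le A\log e$ with $C(1)>0$. Moreover, $C(A)\sim\frac12\log A$ as $A\to\infty$.

b) For each $\delta\in(0,1)$ there are distributions $q_A$ on $\{0,1,\dots\}$, for $A>0$, and a constant $\Gamma$ with the following property. Let $n\ge2$, and let $\mathbf A=(A_a)_a$ be positive with $A_a\ge\lambda_a$. Then there is a random variable $Y\ge0$ with $\E Y\le1$ such that almost surely, for all $k$,
\begin{equation}\label{eq:max}
\sum_{a\le k}\log\frac{P_{\lambda_a}(N_a)}{q_{A_a}(N_a)}\le(1+\delta)\sum_{a\le k}C(A_a)+\Gamma\log n+Y .
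\end{equation}
The sub-probability $Q_{\mathbf A}(x)=|T(x)|^{-1}\prod_aq_{A_a}(N_a)$ satisfies
\begin{equation}\label{eq:prod}
\log\frac{\mu^n(X)}{Q_{\mathbf A}(X)}\le(1+\delta)\sum_{a}C(A_a)+\Gamma\log n+Y .
\end{equation}
\end{lemma}

\begin{lemma}\label{le:env}
For every envelope $f$ and every $\delta\in(0,1)$, uniformly in $1\le k\le\infty$,
\begin{equation}\label{eq:cn}
c_n(k)-O(\log n)\le R_n(f,k)\le(1+\delta)c_n(k)+O_\delta(\log n).
\end{equation}
Moreover, $R_n(f)/\log n\to\infty$, $\Delta_n(0)\to\infty$, $c_n(\infty)\sim R_n(f)$ and $u=O(R_n(f))$. If $f$ is regular, there is a finite function $\omega$ on $(0,1]$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$, such that for all $n$
\begin{equation}\label{eq:tail}
\sum_a\psi(\min\{nf(a),\epsilon\})\le\omega(\epsilon)\,u .
\end{equation}
\end{lemma}

We also need a consequence of tightness. If $\Lambda$ is tight, there is $p>0$ such that every $\mu\in\Lambda$ has an atom of mass at least $p$. There is also $k_1$ such that $\mu(\{a>k_1\})\le p/4$ on $\Lambda$. By Hoeffding's inequality, the event
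\begin{equation}\label{eq:En}
\mathcal E_n=\{N^*\ge pn/2,\ a^*\le k_1\}
\end{equation}
has probability at least $1-2e^{-np^2/8}$ for every $\mu\in\Lambda$.

\subsection{Theorem \ref{th:main}}\label{sec:pmain}

\subsubsection{Preliminaries}

Fix $m=16$. For $x\in\X^n$, put
\[
G(x)=\sum_{a\ne a^*}\min\{N_a,m\},\qquad
F(x)=\sum_{a>n^2}(N_a-m)_+,\qquad
\sigma(x)=\log\frac{N^*}{2m(1+\ln n)} .
\]
The first lemma says that each of up to $G(x)$ errors saves $\sigma(x)$ bits.

\begin{lemma}\label{le:cover}
Suppose that the decoder knows $T=T(x)$. There is a prefix code that, for any integer $t\in[0,G(x)]$ chosen by the encoder, describes $x$ with at most $t$ errors in at most $\log|T|+2-t\sigma(x)$ bits.
\end{lemma}

\emph{Proof.} For given $T$ and $t$, fix integers $0\le t_a\le\min\{N_a,m\}$, $a\ne a^*$, with sum $t$. Join $x\in T$ to $y$ if $y$ is obtained from $x$ by overwriting $t_a$ occurrences of each $a$ with $a^*$. These blocks $y$ form a type class $T'$. Each has degree
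\[
d=\frac{(N^*+t)!}{N^*!\prod_at_a!}\in\big[(N^*/m)^t,\ n^t\big].
\]
By symmetry all $x\in T$ have the same degree $d'$, and $|T|d'=|T'|d$.

Select each $y\in T'$ independently with probability $\min\{1,(\ln d)/d'\}$, and add every $x\in T$ that has no selected neighbor. A given $x$ is added with probability at most $1/d$. Hence some outcome is a list of at most
\[
|T|\,\frac{1+\ln d}{d}\le|T|\Big(\frac{m(1+\ln n)}{N^*}\Big)^t
\]
blocks, and every $x\in T$ differs from one of them in at most $t$ places. Send $t$ in unary, with $t+1$ bits, followed by a fixed-length index in this list. \qed

The second lemma uses errors to pay for the whole description of the type. Let $S(x)=\{a\ne a^*:a\le n^2,\ N_a>m\}$.

\begin{lemma}\label{le:fall}
Let $n$ be large, and let $x$ satisfy $a^*\le n^2$ and $N^*\ge\sqrt n$. A decoder that knows only whether $S(x)$ is empty can be sent a prefix-free description of $x$ with at most $G(x)+F(x)$ errors. Its length is at most $2\log a^*+1$ if $S(x)=\emptyset$, and at most $\log|T(x)|-\frac12(K(x)-1)\log n$ otherwise.
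\end{lemma}

\emph{Proof.} Let $z$ be obtained from $x$ by overwriting all letters outside $S=S(x)$ with $a^*$. If $S=\emptyset$, then $z$ is constant, and we send $a^*$.

Otherwise, list the $|S|+1\le2|S|$ letters of $z$ with their counts. With a continuation bit, each letter takes at most $3\log n+3$ bits. Then describe $z$ by Lemma~\ref{le:cover} with $t=G(z)=m|S|$. Since $m\sigma(z)\ge8\log n-O(\log\log n)$, the total length is at most $\log|T(z)|-|S|\log n$. Each of the $K(x)-1-|S|$ letters $a$ that were removed divides the size of the type class by at least $\binom{N^*+N_a}{N_a}\ge\sqrt n$. This gives the bound on the length.

In both cases the number of errors is at most $\sum_{a\notin S\cup\{a^*\}}N_a+m|S|=G(x)+F(x)$. \qed

The encoder must decide how many bits it may spend without knowing $H(\mu)$. It uses the following statistic, which on average never overestimates $nH(\mu)$.

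\begin{lemma}\label{le:ent}
For all large $n$ there is a function $h_n\ge0$ on $\X^n$, constant on type classes, such that:
\begin{itemize}
\item[a)] $\E h_n(X)\le nH(\mu)$ for every $\mu\in\PH$;
\item[b)] $h_n(x)\ge\log|T(x)|-(K(x)-1)\log\log n$ whenever $N^*\ge\sqrt n$;
\item[c)] $\E\big(\log\frac1{\mu^n(X)}-h_n(X)\big)_+$ is $o(\log n)$ for each finitely supported $\mu$, and is $o(R_n(f))$ uniformly on $\Lambda_f$ for each regular $f$.
\end{itemize}
\end{lemma}

Finally, we need a lossless coding distribution that adapts to the envelope in the sense of \cite{bbg,bhbg}, with control of its fluctuations.

\begin{lemma}\label{le:adapt}
For $n\ge2$ there are positive sub-probabilities $Q_n$ on $\X^n$, constant on type classes, such that:
\begin{itemize}
\item[a)] if $\mu$ has $k<\infty$ atoms, then $\log(\mu^n(x)/Q_n(x))\le\frac{k-1}2\log n+O(1)$ for all $x$;
\item[b)] for each regular $f$, $\E\big(\log\frac{\mu^n(X)}{Q_n(X)}-R_n(f)\big)_+=o(R_n(f))$ uniformly on $\Lambda_f$.
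\end{itemize}
\end{lemma}

Lemmas~\ref{le:ent} and~\ref{le:adapt} are proved in the Appendix.

\subsubsection{Proof of Theorem \ref{th:main}}

For $n$ below an absolute constant, use a single one-bit codeword. This satisfies i). From now on $n$ is large.

Call $x$ \emph{good} if $a^*\le n^2$, $N^*\ge\sqrt n$, and either $S(x)\ne\emptyset$ or $2\log a^*+4\le b_n$. This depends only on $T=T(x)$. All blocks that are not good receive the word $0$ and a fixed reproduction. Every other codeword begins with one of three 3-bit headers starting with $1$: two for Lemma~\ref{le:fall} and one for Lemma~\ref{le:cover}. On a good class we have $\sigma>0$, and we put
\[
\tau=\frac{\big(\log(1/Q_n(x))+6-h_n(x)-b_n\big)_+}{\sigma(x)} .
\]

If $\tau\ge G$, use Lemma~\ref{le:fall}. With the header, the length is at most $b_n$ if $S(x)=\emptyset$. Otherwise $K(x)\ge2$, and the length is at most $h_n(x)$ by Lemma~\ref{le:ent}b).

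If $\tau<G$, send $T$ with the Shannon code for $Q_n(T)$, and then use Lemma~\ref{le:cover}. With the header, the length is at most $\log(1/Q_n(x))+6-t\sigma$. Take $t=\lfloor\tau\rfloor+1$ on $\lceil(\tau-\lfloor\tau\rfloor)|T|\rceil$ members of $T$, and $t=\lfloor\tau\rfloor$ on the others. Here $G\ge1$, so $|T|\ge n$. Thus $t\le G$, and the average of $t$ over $T$ lies in $[\tau,\tau+1/n]$.

On every type class, good or not, the average length is therefore at most $h_n+b_n$. Since $\mu^n$ is constant on type classes, Lemma~\ref{le:ent}a) proves i). On every good class,
\begin{equation}\label{eq:err}
\text{the average number of errors is at most }\min\{G,\tau+1/n\}+F .
\end{equation}

Let $\Lambda$ be tight and $b_n\to\infty$. For large $n$, every block in the event $\mathcal E_n$ of (\ref{eq:En}) is good and has $\sigma\ge(1-o(1))\log n$. For a single $\mu$ that is not a point mass, $S(X)\ne\emptyset$ except with exponentially small probability, so no condition on $b_n$ is needed. In both situations the exceptional blocks contribute $o(1)$ to $\Err$. For $k\le n^2$ we have $G+F\le mk+\sum_{a>k}N_a$. Hence
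\begin{equation}\label{eq:crude}
\Err(\xi_n,\mu)\le mk+n\mu(\{a>k\})+o(1),
\end{equation}
which proves ii).

In the same two situations, (\ref{eq:err}) also gives
\[
\Err(\xi_n,\mu)\le\frac{\E\big(\log\frac{\mu^n(X)}{Q_n(X)}-b_n\big)_++\E\big(\log\frac1{\mu^n(X)}-h_n(X)\big)_++6}{(1-o(1))\log n}+\E F+o(1).
\]
If $\mu$ has finite support, $\E F=0$ for large $n$. If $\mu\in\Lambda_f$, then
\[
\E F\le\sum_{a>n^2}\E N_a(N_a-1)\le n^2f(n^2)\sum_{a>n^2}f(a)\to0,
\]
because $af(a)$ is bounded. Parts iii) and iv) now follow from Lemmas~\ref{le:ent}c) and~\ref{le:adapt}, since $R_n(f)/\log n\to\infty$. \qed

\subsection{Theorem \ref{th:conv}}\label{sec:pconv}

\subsubsection{Preliminaries}

A lossy code becomes lossless when its errors are described.

\begin{lemma}\label{le:fano}
Let $\xi$ be a code of length $n$, and let $\theta:\X\to[0,1]$ have sum $\Theta\le1/2$. There is a sub-probability $Q$ on $\X^n$ such that, for every $\mu\in\PH$,
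\[
D(\mu^n\|Q)\le\Red(\xi,\mu)+2n\Theta+\E\sum_{i:\hat X_i\ne X_i}\log\frac1{\theta(X_i)} .
\]
\end{lemma}

\emph{Proof.} Let $V(a|y)=1-\Theta$ if $a=y$, and $V(a|y)=\theta(a)$ otherwise. Let $Q(x)=\sum_c2^{-|c|}\prod_iV(x_i|y_i(c))$, where $c$ ranges over the codewords and $y(c)$ is the decoded block. By Kraft's inequality, $Q$ is a sub-probability. Keep only the codeword of $x$ in the sum, and use $-\log(1-\Theta)\le2\Theta$. \qed

\subsubsection{Proof of Theorem \ref{th:conv}}

i) A point mass has entropy zero, and codewords are nonempty. Suppose that the distortion vanishes for the point masses at $1,\dots,k$. For large $n$, the corresponding constant blocks have distinct codewords. By Kraft's inequality, one of these has length at least $\log k$. Since $k$ is arbitrary, the claim follows.

ii) The empirical distribution of a block $x$ has entropy at most $\log n$, and it produces $x$ with probability at least $n^{-n}$. Hence $L(x)\le n^n(n\log n+b_n)$ for all $x$, so $\xi_n$ uses finitely many codewords. The letters in its reproductions form a finite set $B_n$, and $\Err(\xi_n,\mu)\ge n\mu(\X\setminus B_n)$. Thus $\sup_\Lambda\mu(\X\setminus B_n)\to0$.

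iii) Apply Lemma~\ref{le:fano} with $\theta=1/(2kn)$ on the $k$ letters and $\theta=0$ elsewhere. This gives $Q_n$ with $D(\mu^n\|Q_n)\le b_n+1+\Err(\xi_n,\mu)\log(2kn)$. Now apply Theorem~\ref{th:ris}.

iv) Let $\eta=1/\log n$ and $\theta(a)=\eta\min\{1/n,f(a)\}$. Then $\Theta\le\eta\sum_af(a)\le1/2$ for large $n$. By Lemmas~\ref{le:poi} and~\ref{le:env}, $n\Theta\le\eta c_n(\infty)/C(1)=o(R_n(f))$. For every letter,
\[
\log\frac1{\theta(a)}\le\log\frac n{\eta^2}+\mathbf 1\{nf(a)<\eta\}\log\frac1{nf(a)} .
\]
Summed over all $n$ positions, the last term has expectation at most $\sum_{a:nf(a)<\eta}\psi(nf(a))$. This is $o(R_n(f))$ by (\ref{eq:tail}). Taking the supremum over $\Lambda_f$ in Lemma~\ref{le:fano}, we obtain
\[
R_n(f)\le b_n+o(R_n(f))+(1+o(1))\log n\cdot\sup_{\Lambda_f}\Err(\xi_n,\cdot),
\]
which is the claim. \qed

\subsection{Theorem \ref{th:env}}\label{sec:penv}

\subsubsection{Converse}

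Let $\xi$ meet the budget $b_n$ on $\Lambda_f\cap\PH$, and let $e_n=\sup_{\Lambda_f}\Err(\xi,\cdot)$. Fix $k$ and let $\eta=1/\log n$. Apply Lemma~\ref{le:fano} with $\theta=\eta2^{-\ell_k}$ on $\{1,\dots,k\}$ and $\theta=0$ elsewhere. Since $f$ is non-increasing, $\Theta\le\eta\sum_af(a)\le1/2$ for large $n$, and
\[
n\Theta\le\eta\sum_{a\le k}\min\{1,nf(a)\}\le\eta\,c_n(k)/C(1).
\]
By (\ref{eq:cn}), uniformly in $k$,
\[
R_n(f,k)\le b_n+e_n(\ell_k+\log\log n)+O(\eta)\big(R_n(f,k)+\log n\big).
\]
Divide by $\ell_k\ge\log n$ and take the supremum over $k$. This gives $\Delta_n(b_n)\le(1+o(1))e_n+o(\Delta_n(0))$.

\subsubsection{Achievability}

Fix $\delta\in(0,1)$, take $q_A$ from Lemma~\ref{le:poi}, and let
\[
t=\lceil\Delta_n(b_n)+3\delta\Delta_n(0)\rceil .
\]
Let $\mathcal E_n$ be the event (\ref{eq:En}) for $\Lambda_f$. Blocks outside $\mathcal E_n$ receive the word $0$. We show that, for large $n$, every $x\in\mathcal E_n$ can be described with at most $t$ errors in such a way that, for every $\mu\in\Lambda_f$, almost surely
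\begin{equation}\label{eq:goal}
L(X)\le\log\frac1{\mu^n(X)}+b_n-1+Y .
\end{equation}
Here $Y$ is the variable of Lemma~\ref{le:poi} for $A_a=nf(a)$. Outside $\mathcal E_n$, (\ref{eq:goal}) is trivial. Taking expectations gives $\Red\le b_n$, while $\Err\le t+o(1)$. Since $\delta$ is arbitrary and $\Delta_n(0)\to\infty$, this will prove the theorem.

Let $M=\sum_{a\ge u}N_a$ and $t_1=\min\{t,M\}$. Overwrite the $t_1$ largest entries of $x$ with $a^*$, breaking ties by position, and call the result $z$. If $M\ge t$, let $k$ be the smallest overwritten letter. Otherwise let $k=u-1$, so that $\ell_k=\log n$. In both cases:
\begin{itemize}
\item $z$ has no letter above $k$;
\item $a^*<k$ for large $n$, since $u\to\infty$;
\item every overwritten letter $a$ satisfies $a\ge k$ and $\lambda_a\le n2^{-\ell_k}$.
\end{itemize}
In the next display $N_a$ and $N^*$ refer to $x$. Since $n!\,e^n/n^n\le e\sqrt n$,
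\begin{equation}\label{eq:erase}
\mu^n(x)|T(z)|=\frac{n!\,e^n}{n^n}\prod_a\frac{e^{-\lambda_a}\lambda_a^{N_a}}{N_a(z)!}
\le e\sqrt n\,\Big(\frac{n2^{-\ell_k}}{N^*}\Big)^{t_1}\prod_{a<k}P_{\lambda_a}(N_a).
\end{equation}
Indeed, the factor of $a^*$ is at most $P_{\lambda_{a^*}}(N^*)(N^*)^{-t_1}$. The factor of any other $a<k$ is $P_{\lambda_a}(N_a)$, and the factor of $a\ge k$ is at most $\lambda_a^{N_a-N_a(z)}$. A 3-bit header starting with $1$ indicates which description follows.

\emph{Case 1: $t-t_1\le G(z)$.} Send $k$, $a^*$ and $N_k(z)$. This takes $O(\ell_k)$ bits, because $kf(k)$ is bounded. Send $(N_a)_{a<k}$ with the Shannon code for $\prod_{a<k}q_{nf(a)}$. These data determine $T(z)$. Then describe $z$ by Lemma~\ref{le:cover} with $t-t_1$ errors.

On $\mathcal E_n$ we have $n/N^*\le2/p$ and $\sigma(z)\ge(1-o(1))\log n$. Also, $\ell_k=\log n$ whenever $t_1<t$. Hence (\ref{eq:erase}), (\ref{eq:max}) and (\ref{eq:cn}) give, uniformly in $k$,
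\[
L\le\log\frac1{\mu^n(x)}+(1+\delta)R_n(f,k)+Y-t\ell_k+\big(o(t)+O_\delta(1)\big)\ell_k .
\]
By the definitions of $\Delta_n$ and $t$,
\[
(1+\delta)R_n(f,k)\le b_n+\big(\Delta_n(b_n)+\delta\Delta_n(0)\big)\ell_k\le b_n+\big(t-2\delta\Delta_n(0)\big)\ell_k .
\]
Since $t=O(\Delta_n(0))$ and $\Delta_n(0)\to\infty$, (\ref{eq:goal}) follows for large $n$.

\emph{Case 2: $t-t_1>G(z)$.} Then $t_1=M$. So $z$ is a letter-by-letter image of $x$, and $|T(z)|\le|T(x)|\le1/\mu^n(x)$. All letters of $z$ are below $u=O(n)$, so $F(z)=0$. Describe $z$ by Lemma~\ref{le:fall}. The total number of errors is at most $t_1+G(z)<t$. The length is at most $\log|T(z)|+2\log k_1+4$, and (\ref{eq:goal}) follows because $b_n\to\infty$. \qed

\subsection{Proposition \ref{pr:ex}}\label{sec:pex}

i) By Lemma~\ref{le:poi}a), $C(A)/A$ tends to a limit $\zeta\in(0,\infty)$ as $A\to0$, and $C(A)=O(\sqrt A)$ on $(0,\infty)$. The letters $a\le n/\ln^{3/2}n$ therefore contribute $O(n/\ln^{7/4}n)$ to $c_n(k)$. On the remaining letters, $nf(a)\to0$ uniformly. Summing $f$ and using (\ref{eq:cn}), we find, uniformly in $k=n^s$,
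\[
R_n(f,k)=\frac{\zeta n}{\ln n}\big((1-1/s)_++o(1)\big),\qquad
\ell_k=(1+o(1))\max\{1,s\}\log n .
\]
In particular $R_n(f)\sim\zeta n/\ln n$. The claim follows from Theorem~\ref{th:env}, since $\sup_{s\ge1}(1-r-1/s)_+/s=(1-r)^2/4$.

ii) The upper bound is (\ref{eq:crude}) with $k=\lceil\sqrt n\,\rceil$. For the lower bound, let $B=\{a:n^5<a\le n^6\}$ and $\rho=\sum_{a\in B}f(a)\sim1/(30\ln n)$. Let $\mu=f$ on $B$ and $\mu(1)=1-\rho$. Then $\mu\in\Lambda_f$ and $H(\mu)\ge5\rho\log n$.

Let $\nu$ be the empirical distribution of $n^4$ independent samples from $\mu$. By concavity of the binary entropy, $\E H(\nu)\le4\rho\log n+o(1)$. When $n$ letters are drawn from $\nu$, they come from distinct samples with probability at least $1-n^{-2}$. Hence $\E\,\nu^n(x)\ge(1-n^{-2})\mu^n(x)$ for every $x$. The redundancy bound, applied to $\nu$, gives
\[
(1-n^{-2})\,\E_\mu L\le4n\rho\log n+o(n).
\]
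Since $n\rho\log n$ has order $n$, we obtain $\Red(\xi_n,\mu)\le-(1-o(1))n\rho\log n$. Lemma~\ref{le:fano}, with $\theta=n^{-7}$ on $\{1,\dots,n^6\}$, gives $0\le\Red(\xi_n,\mu)+2+7\,\Err(\xi_n,\mu)\log n$. Thus $\Err(\xi_n,\mu)\ge(1-o(1))n\rho/7$. \qed

\appendices
\section{Supporting Results}

\subsection{Proof of Lemma \ref{le:poi}}

a) Observe a Poisson process with a random intensity in $[0,A]$ during $[0,s]$. Its increments are conditionally i.i.d., so the information about the intensity is a concave function of $s$ that vanishes at $0$. This gives $C(sA)\le sC(A)$. As $C$ is non-decreasing, $C(A)\ge C(1)\min\{A,1\}$, and clearly $C(1)>0$. The choice $q=P_A$ gives $C(A)\le A\log e$. By Stirling's formula,
\begin{equation}\label{eq:sht}
\sum_{j\ge0}\sup_{\lambda\le A}P_\lambda(j)\le2+\sum_{1\le j\le A}(2\pi j)^{-1/2}\le2+\sqrt A ,
\end{equation}
so $C(A)\le\log(2+\sqrt A)$. Conversely, by Chebyshev's inequality, $\lfloor\sqrt A/\log A\rfloor$ equally spaced means in $[0,A]$ can be identified with error probability $o(1)$. Fano's inequality gives $C(A)\ge(\frac12-o(1))\log A$.

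b) We first find $s>0$ and distributions $q_A$ such that
\begin{equation}\label{eq:renyi}
\sum_jP_\lambda(j)\Big(\frac{P_\lambda(j)}{q_A(j)}\Big)^s\le2^{s(1+\delta)C(A)}\qquad\text{for all }\lambda\le A .
\end{equation}
Choose $A_0\ge1$ such that $\log(2+\sqrt A)\le(1+\delta)C(A)$ for $A>A_0$. For such $A$, take $q_A(j)$ proportional to $\sup_{\lambda\le A}P_\lambda(j)$. Then (\ref{eq:sht}) gives (\ref{eq:renyi}) for every $s$.

For $A\le A_0$, let $q^*$ attain $C(A)$, and put $q_A=(1-\eta)q^*+\eta P_A$. We have $A\le A_0C(A)/C(1)$. By convexity, a small $\eta=\eta(\delta)$ therefore gives $D(P_\lambda\|q_A)\le(1+\delta/2)C(A)$. Also, $P_\lambda/q_A\le B:=e^{A_0}/\eta$. Comparing second derivatives shows that
\[
r^{1+s}-1-(1+s)(r-1)\le s(1+s)B^s(r\ln r-r+1)\qquad(0\le r\le B).
\]
Put $r=P_\lambda/q_A$ and average under $q_A$. The left side of (\ref{eq:renyi}) is then at most $2^{s(1+s)B^sD(P_\lambda\|q_A)}$, and a small $s=s(\delta)$ gives (\ref{eq:renyi}).

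Now let
\[
Z_k=\sum_{a\le k}\Big(\log\frac{P_{\lambda_a}(N_a)}{q_{A_a}(N_a)}-(1+\delta)C(A_a)\Big).
\]
If the $N_a$ were independent Poisson variables, $2^{sZ_k}$ would be a nonnegative supermartingale starting at $1$. Then $\sup_kZ_k>y$ would have probability at most $2^{-sy}$. The actual counts satisfy
\begin{equation}\label{eq:depois}
\mu^n(T(x))=\frac{n!\,e^n}{n^n}\prod_aP_{\lambda_a}(N_a)\le e\sqrt n\prod_aP_{\lambda_a}(N_a),
\end{equation}
so the actual probability is at most $e\sqrt n\,2^{-sy}$. Hence $Y=(\sup_kZ_k-\Gamma\log n)_+$ has mean at most $1$ for a large $\Gamma=\Gamma(\delta)$. This proves (\ref{eq:max}). Letting $k\to\infty$, using (\ref{eq:depois}) and enlarging $\Gamma$ gives (\ref{eq:prod}). \qed

\subsection{Proof of Lemma \ref{le:env}}

The upper bound in (\ref{eq:cn}) follows from Lemma~\ref{le:poi}b) and (\ref{eq:depois}), using the coding distribution $|T(x)|^{-1}\prod_{a\le k}q_{nf(a)}(N_a)$ on blocks with letters at most $k$.

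For the lower bound, choose $k_0$ with $\sum_{a\le k_0}f(a)\ge1\ge\sum_{a>k_0}f(a)$. Since $c_n(k_0)=O(\log n)$, it suffices to treat $k_0<k<\infty$. For $k_0<a\le k$, draw the values $\mu(a)\in[0,f(a)]$ independently, so that $n\mu(a)$ nearly attains $C(nf(a))$. Spread the remaining mass on $\{1,\dots,k_0\}$ in proportion to $f$. The resulting random distribution $\mu$ lies in $\Lambda_f$.

The information $I_j=I(\mu;X_1,\dots,X_j)$ is concave in $j$. For an independent Poisson variable $N$ with mean $n$, we thus have $R_n(f,k)\ge I_n\ge\E I_N$. In a sample of size $N$, the pairs $(\mu(a),N_a)$, $k_0<a\le k$, are independent, and $N_a$ is conditionally Poisson with mean $n\mu(a)$. Hence $\E I_N\ge\sum_{k_0<a\le k}I(\mu(a);N_a)$, and $R_n(f,k)\ge c_n(k)-c_n(k_0)$.

For fixed $k$ we have $c_n(k)\sim\frac k2\log n$, and $\ell_k=\log n$ eventually. This gives $R_n(f)/\log n\to\infty$ and $\Delta_n(0)\to\infty$. Then (\ref{eq:cn}) gives $c_n(\infty)\sim R_n(f)$. Also, $(u-1)C(1)\le c_n(\infty)$.

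If $f$ is regular, then $\min\{nf(a),1\}\le\kappa(u/a)^\gamma$ for all $a$. Comparison with an integral gives (\ref{eq:tail}) with $\omega(\epsilon)=\int_0^\infty\psi(\min\{\epsilon,\kappa y^{-\gamma}\})\,dy$. This is finite since $\gamma>1$, and it tends to zero with $\epsilon$ by dominated convergence. \qed

\subsection{Proof of Lemma \ref{le:ent}}

We take
\[
h(x)=\sum_a\Big(N_a\log\frac n{N_a}+w(N_a)\Big),
\]
where $w$ is supported on a finite set $\{1,\dots,J\}$. Write $\|w\|=\max_j|w(j)|$. Let $\phi(j,\lambda)=j\log(j/\lambda)-(j-\lambda)\log e\ge0$. Summing over the atoms of $\mu$, we have
\begin{equation}\label{eq:gap}
\log\frac1{\mu^n(X)}-h(X)=\sum_a\big(\phi(N_a,\lambda_a)-w(N_a)\big).
\end{equation}
Let $\beta_n(\lambda)$ and $W_n(\lambda)$ be the means of $\phi(N,\lambda)$ and $w(N)$ when $N$ is binomial with parameters $(n,\lambda/n)$. Let $\beta(\lambda)$ and $W(\lambda)$ be the means when $N\sim P_\lambda$. Both $\beta_n$ and $\beta$ equal $\E N\log(N/\lambda)$, so
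\[
\lambda\log(1/\lambda)\le\beta_n(\lambda),\ \beta(\lambda)\le\lambda\log\frac{\E N^2}{\lambda^2}\le\psi(\lambda).
\]
The upper bound is Jensen's inequality for the size-biased law of $N$.

The two laws of $N$ are within $\lambda/n$ in total variation \cite{bh}. Hence $|W_n-W|\le2\|w\|\lambda/n$. Also, $\beta_n\to\beta$ uniformly on compact subsets of $(0,\infty)$, because the second moments of $\phi$ are bounded there.

\emph{Choice of $w$.} Fix $\epsilon\in(0,1/2)$, and let $I=[\epsilon,1/\epsilon]$. The function $\beta$ is continuous and positive. By the central limit theorem and Fatou's lemma, it is bounded away from zero at infinity. Hence $\beta(\lambda)\ge c\lambda e^{-\lambda/2}$ for some $c>0$.

Let $\chi:(0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $I$. By Stone's theorem \cite{stone}, the functions $e^{-\lambda/2}P(\lambda)$, with $P$ a polynomial, are uniformly dense in the continuous functions on $[0,\infty)$ that vanish at infinity. Choose one within distance less than $c\epsilon$ of $(1-\epsilon)\chi(\lambda)\beta(\lambda)e^{\lambda/2}/\lambda$. Define $w$ by $\sum_jw(j)\lambda^j/j!=\lambda P(\lambda)$. Then $W(\lambda)=\lambda e^{-\lambda}P(\lambda)$ satisfies $|W-(1-\epsilon)\chi\beta|<\epsilon\beta$. Therefore
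\begin{equation}\label{eq:W}
-\epsilon\beta\le W<\beta\ \text{ on }(0,\infty),\qquad W\ge(1-2\epsilon)\beta\ \text{ on }I .
\end{equation}

\emph{The bias.} We claim that $W_n\le\beta_n$ on $(0,n]$ for all $n\ge n_\epsilon$. If $\lambda\le2^{-\|w\|}$, then $W_n(\lambda)\le\|w\|\lambda\le\beta_n(\lambda)$. If $\lambda$ exceeds a constant depending only on $w$, then $w(j)\le\phi(j,\lambda)$ for every $j$. On the remaining compact range, the claim follows from (\ref{eq:W}) and uniform convergence. By (\ref{eq:gap}), $\E h(X)\le nH(\mu)$ for all $\mu\in\PH$ and $n\ge n_\epsilon$. We enlarge $n_\epsilon$ so that also $\beta_n\le(1+\epsilon)\beta$ on $I$.

\emph{The fluctuations.} Let $\Psi=\sum_a\psi(\lambda_a)$, so that $\Psi\ge\sum_a\min\{\lambda_a,1\}\ge1$. Write (\ref{eq:gap}) as $U+V$, where
\[
U=\sum_{a:\lambda_a\notin I}\phi(N_a,\lambda_a)\ge0,\qquad
V=\sum_av_a(N_a),\qquad v_a(j)=\phi(j,\lambda_a)\mathbf 1\{\lambda_a\in I\}-w(j).
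\]
By (\ref{eq:W}), $\E V\le3\epsilon\Psi+2\|w\|$. Let $N'_a$ be the count of $a$ among the first $n-1$ letters. The Efron--Stein inequality \cite[Ch.~3]{blm} gives
\[
\operatorname{Var}V\le\sum_a\lambda_a\,\E\big(v_a(N'_a+1)-v_a(N'_a)\big)^2 .
\]
For $\lambda_a\in I$, the increment of $\phi$ at $j$ is at most $\log(j+1)+\log(e/\epsilon)$ in absolute value, so its second moment is $O_\epsilon(1)$. The increment of $w$ is bounded and vanishes unless $N_a'\le J$. Moreover,
\[
\lambda_a\Pr(N_a'\le J)=\E\big[N_a\mathbf 1\{N_a\le J+1\}\big]\le\min\{\lambda_a,J+1\}.
\]
Thus $\operatorname{Var}V=O_\epsilon(\Psi)$. For a constant $B_\epsilon$ independent of $\mu$ and $n\ge n_\epsilon$, we conclude that
\begin{equation}\label{eq:pos}
\E\Big(\log\frac1{\mu^n(X)}-h(X)\Big)_+\le\sum_{a:\lambda_a\notin I}\psi(\lambda_a)+3\epsilon\Psi+B_\epsilon\sqrt\Psi .
\end{equation}

\emph{Conclusion.} Let $\epsilon=\epsilon_n\to0$ so slowly that, for large $n$, we have $n\ge n_\epsilon$ and $J,\|w\|,B_\epsilon\le\log\log n$. Let $h_n$ be the corresponding $h$. Part a) has been proved. A letter with $w(N_a)\ne0$ has $N_a\log(n/N_a)\ge\log(n/J)\ge\|w\|$, so $h_n\ge0$. Part b) holds because $\log|T(x)|\le\sum_aN_a\log(n/N_a)$ and $w(N^*)=0$.

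For finitely supported $\mu$, (\ref{eq:pos}) is $O(\log\log n)$. For $\mu\in\Lambda_f$ with $f$ regular, (\ref{eq:tail}) gives $\Psi=O(R_n(f))$. It also shows that the letters with $\lambda_a<\epsilon_n$ contribute $o(R_n(f))$ to the sum in (\ref{eq:pos}). The number of letters with $\lambda_a>1/\epsilon_n$ is at most $c_n(\infty)/C(1/\epsilon_n)=o(R_n(f))$. Since $R_n(f)/\log n\to\infty$, (\ref{eq:pos}) is $o(R_n(f))$. This proves c). \qed

\subsection{Proof of Lemma \ref{le:adapt}}

We let $Q_n$ be a mixture with two parts. In the first part, every finite nonempty set of letters has a fixed positive weight, these weights sum to $1/2$, and each set carries its Krichevsky--Trofimov distribution \cite{kt}. On a set of $k$ letters, this distribution is positive, is constant on type classes, and has pointwise regret at most $\frac{k-1}2\log n+O(1)$. This gives a).

For the second part, take integers $i\ge2$ and $j,v\ge1$. Put $\delta=1/i$, $\gamma=1+1/j$ and $J=\lceil\log(n/\delta)/\log(1+\delta)\rceil$. Consider the sequences $\mathbf A$ such that
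\[
A_1\ge\dots\ge A_v\ \text{ lie in }\ \{\delta(1+\delta)^l:0\le l\le J\},\qquad A_a=\delta(v/a)^\gamma\ \text{ for }a>v .
\]
There are $\binom{v+J}{J}$ of them. Give each distribution $Q_{\mathbf A}$ of Lemma~\ref{le:poi}, built with this $\delta$, the weight $2^{-i-j}\big/\big(v(v+1)\binom{v+J}{J}\big)$. These weights sum to $1/2$.

Let $f$ be regular. After decreasing its exponent, we may assume that $\gamma=1+1/j$ for some $j$. Fix $i$, and take $v=\lceil(\kappa/\delta)^{1/\gamma}u\rceil$. For $a\le v$, let $A_a$ be the least grid value that is at least $nf(a)$. For $a>v$ we have $nf(a)\le\kappa(u/a)^\gamma\le A_a$. So $\mathbf A$ dominates $nf$. For $a\le v$, either $A_a=\delta$ or $A_a\le(1+\delta)nf(a)$. Lemmas~\ref{le:poi}a) and~\ref{le:env} therefore give
\[
\sum_aC(A_a)\le(1+\delta)c_n(\infty)+(1+j)\delta v\log e\le\big(1+O(\delta^{1-1/\gamma})\big)R_n(f)
\]
for large $n$, with an implied constant that depends only on $f$.

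For fixed $i$ we have $v=O(R_n(f))$ and $J=o(R_n(f))$. Since $\log\binom{v+J}{J}\le J\log(e(1+v/J))$, the weight of $Q_{\mathbf A}$ is $2^{-o(R_n(f))}$. By (\ref{eq:prod}),
\[
\limsup_{n\to\infty}\ \frac1{R_n(f)}\sup_{\mu\in\Lambda_f}\E\Big(\log\frac{\mu^n(X)}{Q_n(X)}-R_n(f)\Big)_+=O(\delta^{1-1/\gamma}).
\]
The left side does not depend on $i$. Letting $i\to\infty$ proves b). \qed

\end{document}
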